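# A lower bound for the slope of the moduli space of curves of genus 16

Claude

*Autonomous unpublished manuscript*

## Introduction

Much of the birational geometry of the moduli space $\overline{\mathcal M}_g$ of stable curves is governed by its effective divisors. Let $\lambda$ be the Hodge class and $\delta$ the total boundary class. The slope $s(\overline{\mathcal M}_g)$ is the infimum of the ratios $a/b$, with $a,b>0$, for which $a\lambda-b\delta$ is effective. The canonical class of the moduli stack is $13\lambda-2\delta$ [HMu], so the Kodaira dimension depends on the position of the slope relative to $13/2$. The slope also controls which Siegel modular forms must vanish on Jacobians. The problem of finding it was raised by Harris and Morrison [HMo], and was solved for $g\le 11$ in [HMo, CR, Ta, FP].

Genus 16 has a long history in this problem. Chang and Ran announced the lower bound $6.567$ [CR]. Tseng found an error in their computation, and the corrected argument gives only a number close to 6 [Ts]. Farkas and Verra then showed that $\overline{\mathcal M}_{16}$ is not of general type [FV1] (see also [AB]). Recently they proved that its canonical class is not pseudo-effective [FV2]. Thus $\overline{\mathcal M}_{16}$ is uniruled and its slope exceeds $13/2$. In the other direction, there is a divisor of slope $407/61$ [Fa], and the class of the Mukai–Petri divisor has been computed in [NA]. In this paper we obtain an explicit lower bound beyond the canonical slope.

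**Theorem.** *If $a\lambda-b\delta$ is effective on $\overline{\mathcal M}_{16}$, then $23a\ge150b$. In other words,*
$$s(\overline{\mathcal M}_{16})\ \ge\ \frac{150}{23}=\frac{13}{2}+\frac1{46}.$$

By [FP, Corollary 1.2], it follows that $a/b_0\ge 150/23$ whenever $a\lambda-\sum b_i\delta_i$ is the class of the closure of a divisor in $\mathcal M_{16}$. Hence a Siegel modular form of degree 16 and weight $k$ which vanishes at the boundary to order greater than $23k/150$ is zero on all Jacobians. We do not determine the exact value of the slope.

We now explain the difficulty. A lower bound comes from a family of complete curves passing through a general point of the moduli space. In genus 14 and 15, such curves are given by pencils on complete intersections of four quadrics in $\mathbf P^6$ [Ve, BV]. In genus 16, a curve of degree 20 on such a surface still moves in a net, and a line in this net has
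$$\deg\lambda=23,\qquad \deg\delta=150 .$$
However, these lines sweep out only a locus $Z$ of codimension two, whose normal bundle along them is $\mathcal O(-1)^{\oplus2}$. A divisor of smaller slope could simply contain $Z$.

Our main observation is that $Z$ crosses itself. We will find a curve lying on two branches of $Z$, such that the net in each branch is transverse to the other branch. The union of two lines, one from each net, can then be smoothed as in [KMM, GHS], and the smoothings cover the moduli space.

We will not write this curve down. We locate it in a normal cone. Take a curve of genus 14 on a K3 surface and identify two pairs of its points. Each pencil of degree 8 on the curve gives a branch of $Z$ through the resulting nodal curve. All these pencils are subbundles of one rank two bundle; the link between such bundles and extra quadrics goes back to [Vo1] (see also [FP, FO]). We use this bundle to compute the leading terms of the equations of every branch. The cones of the branches turn out to be subbundles of a single vector bundle of rank eight, where their intersections can be studied by linear algebra. Deformation to the normal cone [Fu] carries the result back to smooth curves. The argument is independent of [FV2] and uses no computer calculation.

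The paper is arranged as follows. In section 1 we study the nets and reduce the theorem to the existence of a transverse double point of $Z$. Section 2 concerns quadrics containing K3 curves of genus 14. In section 3 we compute the normal cones. In section 4 we prove transversality and complete the proof.

## 1. Nets on intersections of four quadrics

In this section we describe the deformation theory of the nets and give a criterion for the theorem to hold. We work over $\mathbf C$. For a reduced curve $X$, we denote its Kuranishi space by $\operatorname{Def}(X)$.

Let $\mathcal H$ be the open subscheme of the Hilbert scheme of $\mathbf P^6$ consisting of the nondegenerate, linearly normal curves $Y$ of degree 20 and arithmetic genus 16 which have planar singularities, possibly non-reduced, and satisfy
$$h^0(\mathcal O_Y)=1,\qquad H^1(\mathcal O_Y(2))=H^1(T_{\mathbf P^6}|_Y)=H^1(N_Y)=0 .$$
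It is smooth of dimension 95. By the Euler sequence, $H^1(T_{\mathbf P^6}|_Y)$ is dual to the kernel of the Petri map
$$H^0(\mathcal O_Y(1))\otimes H^0(\omega_Y(-1))\longrightarrow H^0(\omega_Y).$$

Let $\mathcal H^+\subset\mathcal H$ be the open set where $\omega_Y$ is ample. It maps smoothly to the stack of Gorenstein curves with ample dualizing sheaf. Its image $\mathfrak M$ is a smooth algebraic stack, whose tangent complex we denote by $\mathbb T$. If $\pi$ is the projection of the universal curve, then over $\mathcal H^+$
$$\mathbb T=[\pi_*T_{\mathbf P^6}\longrightarrow \pi_*N],$$
in degrees $-1$ and $0$. On $\mathfrak M$ we set $\lambda=c_1(R\pi_*\omega)$ and $\delta=13\lambda-c_1(R\pi_*\omega^{2})$. By Mumford's relation these are the usual classes on the locus of stable curves.

For $Y\in\mathcal H$, let $I_Y$ be the space of quadrics containing $Y$. Since $h^0(\mathcal O_Y(2))=25$, we have $\dim I_Y\ge3$. Let $Z\subset \mathcal H$ be the determinantal locus where $\dim I_Y=4$. For $Y\in Z$, the quadrics cut out a hyperplane in $H^0(\mathcal O_Y(2))$, defined by a functional $\eta$. Near $Y$, the scheme $Z$ is defined by four equations, whose differential is
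$$H^0(N_Y)\longrightarrow I_Y^\vee,\qquad n\longmapsto\bigl(Q\mapsto\langle\eta,n(Q)\rangle\bigr). \tag{1.1}$$

**Definition 1.1.** A point $X\in Z$ is *regular* if $X$ is a smooth curve, (1.1) is surjective, and $I_X$ cuts out a smooth surface $S$. We call $P=|\mathcal O_S(X)|$ the *net* of $X$.

**Proposition 1.2.** *Suppose that there are regular points $X,X'\in Z$, with nets $P,P'$, and an isomorphism of abstract curves $X\cong X'$ such that both Kodaira–Spencer maps*
$$T_XZ\oplus T_{X'}P'\to H^1(T_X),\qquad T_{X'}Z\oplus T_XP\to H^1(T_X)$$
*are surjective. Then the Theorem holds.*

The proof needs two lemmas.

**Lemma 1.3.** *The net $P$ of a regular point $X$ is a plane contained in $Z\cap\mathcal H^+$. For any line $\Gamma\subset P$, the following hold.*

1. *The degrees of $\lambda$ and $\delta$ on $\Gamma$ are $23$ and $150$.*
2. *$Z$ is smooth along $\Gamma$, the bundle $T_Z|_\Gamma$ is globally generated, and $H^1(\Gamma,\mathbb T)=0$.*
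3. *There is a morphism $\mathbb T|_P\to\mathcal N\cong\mathcal O_P(-1)^{\oplus c}$, with $c\ge2$, which at each smooth curve $Y\in P$ identifies $\mathcal N_Y$ with the cokernel of $T_YZ\to H^1(T_Y)$.*

*Proof.* Let $H$ be the hyperplane class of $S$. We have $K_S=H$, $\chi(\mathcal O_S)=8$, $H^2=16$, $H\cdot X=20$ and $X^2=10$. The hypotheses on $X$ give
$$H^1(-X)=H^0(H-X)=H^1(H-X)=H^0(2H-X)=H^2(2H-X)=0,$$
and $h^1(2H-X)=1$. By duality $\mathcal O_S(X)$ has no higher cohomology, so it has three sections.

It follows that each $Y\in P$ is nondegenerate and linearly normal, with $h^0(\mathcal O_Y)=1$, $H^1(\mathcal O_Y(2))=0$ and $I_Y=I_X$. Its dualizing sheaf is the restriction of the ample class $H+X$. The kernel of its Petri map is isomorphic to the kernel of
$$H^0(S,H)\otimes H^0(S,X)\longrightarrow H^0(S,H+X). \tag{1.2}$$
This kernel does not depend on $Y$, so it is zero. The cokernel of (1.2) has dimension $23-21=2$.

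Now push forward the normal bundle sequence of the universal curve $\mathcal Y\subset S\times P$. With $\mathcal F=\pi_*\mathcal O_{\mathcal Y}(2H)$, we obtain
$$0\to T_P\to\pi_*N\to\mathcal F^{\oplus4}\xrightarrow{\ u\ }H^2(\mathcal O_S)\otimes\mathcal O_P\to R^1\pi_*N\to0,$$
$$0\to\mathcal O_P^{\oplus 24}\to\mathcal F\to\mathcal O_P(-1)\to0 .$$
The induced map $\pi_*N\to\mathcal O_P(-1)^{\oplus4}$ is (1.1). Both this map and $u$ are surjective at $X$. Hence the restriction of $u$ to $\mathcal O_P^{\oplus96}$ is surjective at $X$, and therefore everywhere, since it is constant.

Consequently $H^1(N_Y)=0$ and (1.1) is surjective for all $Y\in P$. The bundle $T_Z|_P$ is an extension of a trivial bundle by $T_P$, and $\pi_*N/T_Z=\mathcal O_P(-1)^{\oplus4}$. This proves the first assertion and (2).

By the Euler sequence and relative duality, the quotient of $\pi_*T_{\mathbf P^6}$ by $\mathfrak{pgl}_7\otimes\mathcal O_P$ is dual to the cokernel of the relative Petri map. This cokernel is $\mathcal O_P(1)^{\oplus2}$, by (1.2). Thus the cokernel $\mathcal N$ of $\pi_*T_{\mathbf P^6}\to\pi_*N/T_Z$ is the cokernel of a map $\mathcal O_P(-1)^{\oplus2}\to\mathcal O_P(-1)^{\oplus4}$. This proves (3).

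Finally, $\omega$ is the restriction of $\mathcal O_S(H+X)\boxtimes\mathcal O_P(1)$. Therefore $\deg\lambda=\chi(H+X)=23$ and
$$\deg R\pi_*\omega^2=2\chi(2H+2X)-\chi(2H+X)=208-59=149 .$$
Hence $\deg\delta=150$. $\square$

A line in $P$ may contain unstable curves. The next lemma shows that they do no harm.

**Lemma 1.4.** *Let $\Gamma$ be a general line through $X$ in $P$. In a Zariski neighborhood of $\Gamma$ in $\mathcal H^+$, the curves which are not stable have codimension at least two.*

*Proof.* For $Y\in\mathcal H$, the map $H^0(N_Y)\to H^0(T^1_Y)$ to the local deformations is surjective. So among reduced curves, those which are neither smooth nor one-nodal have codimension at least two. A one-nodal curve in $\mathcal H^+$ is stable. It remains to exclude a divisor $\Delta$ of non-reduced curves meeting $\Gamma$.

The net has finitely many base points and defines a dominant rational map from $S$ to a plane. Hence all but finitely many of its members have a reduced component, and we may assume that all members of $\Gamma$ do. Let $Y$ be a general point of $\Delta$ close to $\Gamma$. It has a reduced component. It also has a point $y$ on a multiple component at which the universal curve over $\mathcal H$ is smooth, since $\mathcal Y$ is smooth away from the base points. As $Y$ is connected, there is a point $z$ where a multiple component meets a reduced one.

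Let $f$ be a local equation of $Y$ in a smooth surface at a point of multiplicity $m$. By generic smoothness, the family over $\Delta$ has a local section through this point along which the multiplicity is constant. So a first order deformation $f+\epsilon h$ tangent to $\Delta$ has $h\in\mathfrak m^{m-1}$.

Some tangent vector of $\mathcal H$ violates this condition at $y$, because the universal curve is smooth there. At $z$, the function $f/f_{\rm red}$ has order at most $m-2$, and it defines a section of $T^1_Y$ supported at $z$. This gives a tangent vector which violates the condition at $z$ but not at $y$. Hence $\Delta$ has codimension at least two. $\square$

*Proof of Proposition 1.2.* By Lemma 1.3(3) and the hypothesis, the maps from $Z$ to $\operatorname{Def}(X)$ have constant corank two near $X$ and $X'$. Their images are submanifolds $\bar Z$ and $\bar Z'$ of codimension two. The net $P'$ is transverse to $\bar Z$, and $P$ is transverse to $\bar Z'$.

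Choose general lines $\Gamma\subset P$ and $\Gamma'\subset P'$ through $X$ and $X'$, and a point $y\in\Gamma$ close to $X$. Gluing the lines gives a map $\Gamma\cup\Gamma'\to\mathfrak M$ from a pointed nodal curve of genus zero. We have
$$H^1(\Gamma\cup\Gamma',\mathbb T)=0$$
by Lemma 1.3(2), since the tangent spaces of $\bar Z$ and $\bar Z'$ span $H^1(T_X)$. The stack of maps from pointed prestable curves to $\mathfrak M$ is algebraic [HR], and this vanishing shows that at our point it is smooth over the stack of prestable curves [Ol]. Let $\mathcal S$ be a smooth irreducible chart at this point. We claim that evaluation at the marked point is a dominant map from $\mathcal S$ to $\mathcal M_{16}$.

Let $y_1\in Z$ be close to $y$. Its net contains a point $x_1$ close to $X$ whose image lies on $\bar Z'$. Let $\Gamma_1$ be the line joining $x_1$ and $y_1$. The abstract curve $x_1$ has a second embedding close to $X'$. Let $\Gamma_1'$ be any line close to $\Gamma'$ through this point in the second net. Choose an arc in $\mathcal S$ which starts at $(\Gamma_1\cup\Gamma_1',y_1)$ and smooths the node as $zw=s$, where $z$ is a coordinate on $\Gamma_1$.

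Near the node the map has the form $f(z,w)$, and
$$f(z,s/z)=f(z,0)+\frac sz\,\frac{\partial f}{\partial w}(z,0)+O(s^2).$$
So the first order variation along $\Gamma_1$ gives a section of the trivial bundle $\mathcal N|_{\Gamma_1}(x_1)$, whose value at $x_1$ is the tangent direction of $\Gamma_1'$. As $\Gamma_1'$ varies, its values at $y_1$ fill an open set of normal directions to $\bar Z$.

Suppose that a nonzero holomorphic function near $y$ vanishes on the image of the evaluation map. Its leading form along $\bar Z$ then vanishes on an open set of normal directions at every point near $y$, and so is zero. This contradiction proves the claim.

The general point of $\mathcal S$ is a map $\mathbf P^1\to\mathfrak M$ on which $\lambda$ and $\delta$ have degrees $46$ and $300$. By Lemma 1.4, a nonzero section of a multiple of $a\lambda-b\delta$ extends from the stable locus to an open substack containing the image of this map. By the claim it does not vanish identically on the image. Hence $46a-300b\ge0$. $\square$

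## 2. Quadrics containing K3 curves of genus 14

In this section we construct the curve of genus 14 on which the rest of the argument is based.

We first fix some notation. Let $C$ be a smooth curve of genus 14. Let $E$ be a rank two bundle on $C$ with $\det E=K_C$, such that $V=H^0(E)$ has dimension nine. We put
$$I=\ker\{\operatorname{Sym}^2V\to H^0(\operatorname{Sym}^2E)\},$$
and regard its elements as symmetric bilinear forms on $V^\vee$.

Let $A\subset E$ be a subbundle which is a base point free complete pencil of degree 8, and let $L=E/A$. Then $H^0(L)=V/H^0(A)$ has dimension seven. Since all sections of $L$ lift to $E$, the extension class $\eta\in H^1(A\otimes L^{-1})=H^0(L^2)^\vee$ annihilates the image of $\operatorname{Sym}^2H^0(L)$. For $p\in C$, we let $x_p\in V^\vee$ be a vector spanning the image of $L_p^\vee$.

For $D=(p_1,q_1,p_2,q_2)\in C^4$, we put
$$W_i=E_{p_i}\otimes E_{q_i},\qquad e_i(\Phi)=\Phi(x_{p_i},x_{q_i})\quad(\Phi\in I),\qquad I_D=\ker e_1\cap\ker e_2 .$$
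Thus $I_D$ consists of the members of $I$ containing both secant lines $\overline{p_iq_i}$ in $\mathbf P^6$. Objects attached to a second subbundle $A'$ will carry a prime.

**Proposition 2.1.** *There exist such a curve $C$, a simple bundle $E$, and two distinct pencils $A,A'\subset E$, for each of which the following hold.*

1. *The Petri map $H^0(A)\otimes H^0(L)\to H^0(K_C)$ is an isomorphism, and $L$ embeds $C$ in $\mathbf P^6$. The space $I$ has dimension six and restricts isomorphically onto the quadrics containing $C$.*
2. *These quadrics cut out $C$ as a scheme. In particular, for each $p\in C$ there is up to scale a unique $\kappa_p\in I$ singular at $p$.*
3. *The map $H^0(N_C)\to I^\vee$ defined as in (1.1) is surjective.*
4. *For general $D$, the quadrics in $I_D$ cut out a smooth surface.*
5. *For general $D$, the evaluation map $I\to W_1\oplus W_2$ is injective, and each of its components has rank at least three.*
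6. *The map $\beta:A'\to L$ vanishes on a set $B$ of ten distinct points, lying in distinct fibers of each pencil. The $\kappa_p$ with $p\in B$ do not lie in a two-dimensional subspace of $I$.*

The proof occupies the rest of this section. Let $(T,\Lambda)$ be a polarized K3 surface of genus 14 with $\operatorname{Pic}T=\mathbf Z\Lambda$. We recall the following facts from [La, Mu, Vo2]. There is a unique stable bundle $M$ of rank two with $c_1=\Lambda$ and $c_2=8$. It is globally generated, has no higher cohomology, and $V=H^0(M)$ has dimension nine. A smooth curve $C\in|\Lambda|$ has gonality 8, and the pairs $(C,A)$ with $A\in W^1_8(C)$ are parametrized by an open set of planes $U\subset V$ through the exact sequences
$$0\to U\otimes\mathcal O_T\to M\to K_C\otimes A^{-1}\to0 .$$
By stability, a rank one subsheaf of $M$ has at most one section. So $u\wedge w\ne0$ in $H^0(\Lambda)$ for independent $u,w\in V$.

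We take $E=M|_C$. Then $H^0(E)=V$, and every $A\in W_8^1(C)$ is a subbundle of $E$. The extension does not split. Otherwise the wedge product on a seven-dimensional subspace of $V$ would take values in the line spanned by the equation of $C$, and would vanish on some independent pair.

Suppose that the Petri map of $A$ is injective, that is, $\operatorname{Hom}(A,L)=0$. Then $E$ is simple, so $h^0(\operatorname{Sym}^2E)=39$ and $\dim I\ge6$. The injectivity of the Petri map also shows that $I$ injects into $\operatorname{Sym}^2H^0(L)$. Since $H^0(\operatorname{Sym}^2M\otimes\Lambda^{-1})=0$, the space $I$ is also the kernel of $\operatorname{Sym}^2V\to H^0(\operatorname{Sym}^2M)$.

Now allow $T$ to have any Picard group. The triples $(T,C,A)$ with bijective Petri map form a space which is étale over the space of pairs $(T,C)$. It is irreducible, because its fiber over a very general $T$ is. We may therefore check open conditions on special surfaces. Their existence follows from the fact that every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a K3 surface [Mo]. We use freely the results of [SD] on linear systems.

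For $p,q\in C$, let $J(p,q)$ be the space of quadrics $\Phi$ containing $C$ such that
$$\Phi(x_p,x_q)=\Phi(\dot x_p,x_q)=\Phi(x_p,\dot x_q)=0,$$
where the dot denotes differentiation along $C$.

**Lemma 2.2.** *A general triple $(T,C,A)$ satisfies (1) and (3) of Proposition 2.1, and has the following further properties.*

(a) *The map $I\otimes\mathcal O_C\to N_C^\vee(2)$ has rank at least four everywhere. If its generic rank is four, then its kernel has degree $-18$ and is not contained in a constant subspace of dimension three.*

(b) *For general $D$, we have $J(p_1,q_1)\cap J(p_2,q_2)=0$. Only finitely many members of $\mathbf PJ(p_1,q_1)$ are singular at a base point of $\ker e_1$.*

*Proof.* Let $T$ have Picard lattice $\mathbf ZH\oplus\mathbf ZF$, with $H^2=10$, $H\cdot F=8$ and $F^2=0$. There are no classes of square $-2$. The effective classes $aH+bF$ are those with $a\ge0$ and $5a+8b\ge0$, and the nonzero ones have $H$-degree at least 8.

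Thus $H$ is not a sum of two nonzero effective classes, and it embeds $T$ in $\mathbf P^6$ as a Gushel–Mukai surface ([Mu], [DK, Theorem 2.16]). This means the following. There is a globally generated bundle $G$ of rank two with $c_1=H$, $c_2=4$ and five sections. Put $V_5=H^0(G)^\vee$, and let $\rho:\mathbf C^7\to\wedge^2V_5$ be dual to the determinant map. The Plücker quadrics
$$P_v(z)=v\wedge\rho z\wedge\rho z,\qquad v\in V_5,$$
form a hyperplane $V_5$ in the six-dimensional space $I_T$ of quadrics defining $T$. The quadrics singular at $x\in T$ are those in $G_x^\vee\subset V_5$. So we have an exact sequence
$$0\to N_T\to I_T^\vee\otimes\mathcal O(2H)\to G(2H)\to0 . \tag{2.1}$$

Take $\Lambda=H+F$, a general $C\in|\Lambda|$, and $A=F|_C$. Then $L=H|_C$ and $H^0(L)=H^0(T,H)$. Since $H^0(H-F)=0$, the space $H^0(F)\otimes H^0(H)$ embeds as a hyperplane in $H^0(\Lambda)$. This hyperplane does not contain the equation of $C$, so the Petri map is bijective. The same vanishing shows that the quadrics containing $C$ are those of $I_T$. Together with the inequality $\dim I\ge6$, this proves (1). The quadrics thus form a vector bundle near our triple, and it suffices to check the other statements for it.

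For (a), the kernel in question is $G^\vee|_C$, which has degree $-18$ and spans $V_5$.

We turn to (3). No quadric is singular along all of $T$, so $H^0(G^\vee)=0$. Hence every torsion free rank one quotient of $G$ has degree at least 8, and every invertible subsheaf has degree at most 2. This gives $H^2(G(H-F))=0$. Since $\chi(G(H-F))=1$, there is a nonzero map $\mathcal O(F-H)\to G$. By the degree bound it does not vanish along a curve, so its cokernel is contained in $\mathcal O(2H-F)$. As $3H-2F$ is not effective, we get $h^0(G(H-F))=1$, and so $H^1(G(H-F))=0$.

By (2.1) and the vanishing of $H^1(N_T)$, both arrows in
$$H^0(N_T|_C)\to H^1(N_T(-\Lambda))\to I_T^\vee\otimes H^1(2H-\Lambda)\cong I_T^\vee$$
are surjective. The map in (3) is their composite with $H^0(N_C)\to H^0(N_T|_C)$. The obstruction to lifting a section of $N_T|_C$ to $N_C$ lies in $H^1(K_C)=\mathbf C$. It is nonzero on $H^0(N_T)$, because $\Lambda$ does not extend to a general first order deformation of $(T,H)$. Since $H^0(N_T)$ maps to zero in $I_T^\vee$, this proves (3).

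It remains to prove (b). Four general double points impose independent conditions on $|\Lambda|$. To see this, put three of them on a fiber $F$; their trace has length 6 on an elliptic curve of degree 8, and the residual scheme imposes six independent conditions on $|H|$. So we may regard the points of $D$, and the tangent directions of $C$ at them, as general on $T$.

Let $x,y\in T$ be general. They are two of the four simple zeros of a general section $s$ of $G$, and $W=\ker s\subset V_5$ is $G_x^\vee\oplus G_y^\vee$. The pairing $(v,\dot x)\mapsto P_v(\dot x,y)$ on $G_x^\vee\times T_xT$ is a nonzero multiple of $ds_x$, so it is perfect. Fix a generator of $I_T/V_5$. It has a unique representative $Q_{xy}$ such that
$$Q_{xy}(x,y)=Q_{xy}(\dot x,y)=Q_{xy}(x,\dot y)=0$$
for all tangent vectors $\dot x,\dot y$ of $T$. The quadrics containing $\overline{xy}$ form $W\oplus\mathbf CQ_{xy}$, and
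$$J(x,y)=\langle Q_{xy},v_x,v_y\rangle .$$
Here $v_x\in G_x^\vee$ and $v_y\in G^\vee_y$ are determined by the tangent directions of $C$. They are general points of the irreducible variety $\bigcup_{z\in T}\mathbf PG_z^\vee$, which spans $\mathbf PV_5$ and has dimension at most three.

Let $z$ be a base point of $W\oplus\mathbf CQ_{xy}$. Either $z\in T$, or $\rho z$ is an element of rank four in $\wedge^2W$. In the first case, a member of $J(x,y)$ singular at $z$ lies both on the line $\overline{v_xv_y}$ and on $\bigcup\mathbf PG^\vee_z$. There are finitely many such members. In the second case, $z$ lies in the plane $\Pi=\mathbf P(\rho^{-1}\wedge^2W)$, and the differentials at $z$ of the quadrics in $W$ are independent and define $\Pi$. The conic $Q_{xy}|_\Pi$ is a pair of distinct lines through the four zeros of $s$. So this case gives at most one singular member.

Finally, suppose that two general spaces $J(x_1,y_1)$ and $J(x_2,y_2)$ meet. The four vectors $v$ are independent, so $Q_{x_1y_1}-Q_{x_2y_2}$ lies in their span. As the tangent directions vary, this span is a general hyperplane of $V_5$. Hence $Q_{xy}$ is independent of $(x,y)$. It then contains every secant of $T$, which is impossible. $\square$

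From now on $T$ is very general. Let $\pi:\mathbf X=\mathbf P(M)\to T$ be the bundle of rank one quotients, with tautological class $\xi$. The curve $C$ lies in $\mathbf X$ as the zero scheme of $U$. Let $\mathcal U$ be the kernel of
$$I\otimes\mathcal O_{\mathbf X}\longrightarrow V\otimes\mathcal O(\xi),\qquad\Phi\longmapsto\Phi(x,\cdot). \tag{2.2}$$

**Lemma 2.3.** *The map (2.2) has rank five outside a subset of codimension two, and $\mathcal U=\mathcal O(\Lambda-3\xi)$.*

*Proof.* The symmetric powers of $M$ are semistable. So an effective class $a\xi+b\Lambda$ has $a\ge0$ and $2b\ge-a$. The class $2\xi-\Lambda$ is not effective, since $M$ is simple. The degree of $a\xi+b\Lambda$ on $C$ is $18a+26b$; in particular every divisor meets $C$.

Let $\mathcal C$ be the kernel of the map from $V\otimes\mathcal O$ to the first jets of $\mathcal O(\xi)$. This map is surjective along $C$, and therefore in codimension one. Thus $\mathcal C(\xi)$ has rank five and first Chern class $\xi-K_{\mathbf X}=3\xi-\Lambda$. The map (2.2) takes values in $\mathcal C(\xi)$, and along $C$ it is the map of Lemma 2.2(a). So $\mathcal U$ has rank one or two.

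Suppose that the rank is two, and write $-c_1(\mathcal U)=a\xi+b\Lambda$. Then $18a+26b=18$, and restriction to a general ruling gives $0\le a\le4$. Hence $c_1(\mathcal U)=-\xi$, and $\mathcal U$ is $\mathcal O\oplus\mathcal O(-1)$ on a general ruling. The sheaf $\pi_*\mathcal U$ is a saturated subsheaf $\Lambda^{-c}$ of $I\otimes\mathcal O_T$. Here $c\ge1$, because no quadric is singular along all of $\mathbf X$.

Away from finitely many points of $T$, the quotient $\mathcal U/\pi^*\Lambda^{-c}$ gives an injection
$$M^\vee\otimes\Lambda^c\longrightarrow (I\otimes\mathcal O_T)/\Lambda^{-c}.$$
Its preimage is a rank three subsheaf of $I\otimes\mathcal O_T$ with $c_1=(c-1)\Lambda\ge0$. The saturation of such a subsheaf is constant. It contains $\mathcal U$, contrary to Lemma 2.2(a).

Thus $\mathcal U=\mathcal O(-\Theta)$, where $\Theta$ is effective and nonzero. We have $\Theta+\Delta=3\xi-\Lambda$, where $\Delta$ is the divisor on which the rank drops. One of the two summands has $b<0$. By the first paragraph it has $a=3$ and $b=-1$, so the other summand is zero. Hence $\Delta=0$. $\square$

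*Proof of Proposition 2.1.* We first show that (2), (4) and (5) hold for a general $C\in|\Lambda|$ and each of its pencils.

By Lemma 2.3, the space $I$ generates $N_C^\vee(2)$. So $C$ is a connected component of the base scheme of $I$. Its contribution to the intersection product of the six quadrics is
$$12\cdot18-\deg N_C=216-152=2^6$$
[Fu, §9.1]. Any other connected component would contribute positively [Fu, §12.2]. So there is none, which proves (2).

The functionals $e_i$ span $I^\vee$ as the points vary. Hence for general $D$ the space $\mathbf PI_D$ misses the curve $\kappa(C)$, and the base scheme $S$ of $I_D$ is a smooth surface along $C$. Every component of $S$ has dimension at least two, so it meets $C$ by (2). Thus $S$ is an irreducible surface.

Suppose that $S$ is singular for general $D$. Locally we can choose $z\in S\setminus C$, and a nonzero $\Phi\in I_D$ singular at $z$, depending holomorphically on $D$. Evaluation at $z$ is a nonzero functional $\alpha_1e_1+\alpha_2e_2$ on $I$. Differentiating the relations $\Phi(z,\cdot)=0$ and $e_i(\Phi)=0$ gives
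$$0=\dot\Phi(z,z)=-\alpha_1\dot e_1(\Phi)-\alpha_2\dot e_2(\Phi).$$
The four points move independently, so $\Phi\in J(p_i,q_i)$ whenever $\alpha_i\ne0$. By Lemma 2.2(b), exactly one $\alpha_i$ is nonzero, say $\alpha_1$. Then $z$ is a base point of $\ker e_1$, and $\Phi$ belongs to a finite set depending only on $(p_1,q_1)$. A general $e_2$ vanishes nowhere on this set. This contradiction proves (4).

For (5), fix a general $q\in T$. On the ruling over $q$, the map (2.2) has a one-dimensional kernel at each point, and this kernel is not constant. Therefore $I$ injects into $H^0(M\otimes M_q)$, and for each line $l\subset M_q$ it meets $H^0(M\otimes l)$ in dimension one.

We claim that $k\le3$ independent elements of $I$ generate a subsheaf of rank $k$ in $M\otimes M_q$. A rank one subsheaf has at most one section. A saturated rank two subsheaf generically generated by three independent sections has positive degree. By polystability it is $M\otimes l$ for some $l$, which we have excluded. This proves the claim.

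It follows that evaluation at a general $p_1$ has rank at least three, and that evaluation at a general $p_2$ is injective on its kernel. This gives (5) for the quadruple $(p_1,q,p_2,q)$, and hence for four general points of $T$.

To obtain (6), we specialize again. Take the lattice with basis $F,F',R$ and
$$F^2=F'^2=0,\qquad F\cdot F'=2,\qquad R^2=-2,\qquad R\cdot F=R\cdot F'=6 .$$
The class $xF+yF'+zR$ has square $4uv-38z^2$ and has degree $2(u+v)$ on $F+F'$, where $u=x+3z$ and $v=y+3z$. For a class of square $-2$ we get $uv\ge9$. So we may assume that $F+F'$ is ample. Then $F$ and $F'$ are elliptic pencils, every smooth rational curve has degree at least 12, and $R$, which has degree 12, is such a curve.

The class $\Lambda=F+F'+R$ is ample of square 26. It is base point free because all intersection numbers are even. Take a general $C\in|\Lambda|$, and put $A=F|_C$ and $A'=F'|_C$. The class $H=\Lambda-F$ is nef of square 10, and $H^0(L)=H^0(H)$. The class $H-F$ has square $-6$ and degree 12, so it is not effective. As in Lemma 2.2, the Petri map of $A$ is bijective. The same holds for $A'$.

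Since $H^1(F+F')=0$, we have $h^0(L\otimes A'^{-1})=1$, and the corresponding divisor $B=C\cap R$ is a general divisor of degree 10 on $R$. Since $H^1(F')=0$, the system $|H|$ embeds $R$ as a rational normal quartic. Thus $B$ consists of ten points, in distinct fibers of both pencils, and in linearly general position in the $\mathbf P^4$ defined by $\beta\cdot H^0(A')$. The same holds with $A$ and $A'$ interchanged. These properties persist on a very general deformation of $(T,C)$, which we take as our curve.

No nonzero member of $I$ contains this $\mathbf P^4$. Indeed, let $a_0,a_1$ be a basis of $H^0(A')$. Such a quadric has the form $(\beta a_0)h_0+(\beta a_1)h_1$, with $a_0h_0+a_1h_1=0$ on $C$. By the base point free pencil trick, $(h_0,h_1)$ is a multiple of $(\beta a_1,-\beta a_0)$, so the quadric is zero.

Suppose that all $\kappa_p$ with $p\in B$ lie in a pencil. If five of them coincide, that quadric is singular along $\mathbf P^4$, which is impossible. If $\kappa_p\ne\kappa_{p'}$, then $x_p$ and $x_{p'}$ are orthogonal for every member of the pencil. So each point of $B$ is orthogonal to at least six others, and these span $\mathbf P^4$. Then every member of the pencil contains $\mathbf P^4$, which is again impossible. This proves (6). $\square$

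## 3. Normal cones of the two branches

In this section we construct two branches of $Z$ from the data of Proposition 2.1, and compute them to leading order along the locus where they meet.

We begin with the deformations of $C$. Since the Petri maps are bijective, $A$ and $A'$ deform uniquely over $\operatorname{Def}(C)$. Let $\Sigma\subset\operatorname{Def}(C)$ be the locus where the curve embedded by $L$ lies on six quadrics. It is smooth of codimension six, by Proposition 2.1(3).

**Lemma 3.1.** *The bundle $E$, with its nine sections and both subbundles, deforms over $\Sigma$. The locus defined in the same way by $L'$ is also $\Sigma$.*

*Proof.* Over $\Sigma$ the class $\eta$ deforms, and gives a family of extensions with nine sections. The plane $H^0(A')\subset V$ is a zero of the section of $\operatorname{Hom}(\wedge^2U,H^0(K_C))$ over $\operatorname{Gr}(2,V)$ given by the wedge product. The derivative at this zero is the Petri map of $A'$. So the zero persists, and generates a subbundle deforming $A'$.

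The resulting extension of $L'$ by $A'$ does not split, and all sections of $L'$ lift. Hence the curve embedded by $L'$ lies on six quadrics. The reverse inclusion follows by symmetry. $\square$

We call $D\in C^4$ *admissible* if its points are distinct, neither pair $\{p_i,q_i\}$ is contained in $B$, and for both embeddings the two secants are disjoint and $e_1,e_2$ are independent. For such $D$, let $X_D$ be the nodal curve of genus 16 obtained from $C$ by joining $p_i$ to $q_i$ with a rational curve $\ell_i$, for $i=1,2$.

Since $C$ is cut out by quadrics, it has no trisecants. So $L$ embeds $X_D$ in $\mathbf P^6$, with $\ell_1$ and $\ell_2$ as secant lines. The sections of $\omega_{X_D}(-1)$ vanish on the lines and form the space $H^0(A)$. Hence the Petri map is injective, and $X_D$ is a point of $\mathcal H$. It lies in $Z$, with $I_{X_D}=I_D$, and the functional in (1.1) is the extension class $\eta$ applied to the restriction to $C$.

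Plumbing the nodes gives coordinates
$$\operatorname{Def}(X_D)=\operatorname{Def}(C,D)\times\mathbf C^4,\qquad \operatorname{Def}(\bar X_D)=\operatorname{Def}(C,D)\times\mathbf C^2,$$
where $\bar X_D$ is the stable model. In these coordinates, stabilization is the map
$$(k,t)\longmapsto(k,\,t_{p_1}t_{q_1},\,t_{p_2}t_{q_2}). \tag{3.1}$$

The embedding extends over $\operatorname{Def}(X_D)$, and the induced map $\operatorname{PGL}_7\times\operatorname{Def}(X_D)\to\mathcal H$ is a local isomorphism, as $48+47=95$. We may therefore regard $Z$ as a germ in $\operatorname{Def}(X_D)$. The embedding by $L'$ gives a second germ $Z'$. Both contain $\Sigma_D$, the preimage of $\Sigma$ in $\operatorname{Def}(C,D)\times0$.

For $\Phi=\sum\Phi_{jk}s_j\otimes s_k\in I$, we put
$$\gamma_\Phi=\frac12\sum\Phi_{jk}\,s_j\wedge\nabla s_k\in H^0(K_C^2).$$
This does not depend on the local connection $\nabla$ on $E$, because $\Phi$ vanishes as a section of $E\otimes E$.

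At a point $p$ of $D$, choose frames of $A$ and $L$ whose product is the differential of the plumbing coordinate. Together with a splitting of $E_p$, they determine a basis $y_p,x_p$ of $E_p^\vee$.

**Lemma 3.2.** *Let $n=(\theta,\dot t)$ be a tangent vector to $\operatorname{Def}(X_D)$ at a point of $\Sigma_D$, and let $\Phi\in I_D$. Up to a nonzero constant,*
$$\langle\eta,n(\Phi)\rangle=\langle\theta,\gamma_\Phi\rangle+\sum_{i=1}^2\bigl(r_{p_i}\Phi(y_{p_i},x_{q_i})+r_{q_i}\Phi(x_{p_i},y_{q_i})\bigr).$$
*Here $r_{p_i}=c_i\dot t_{p_i}$ and $r_{q_i}=c_i^{-1}\dot t_{q_i}$ with $c_i\neq0$, and the first term is the Serre pairing, with a normalization independent of $A$. For deformations of $C$ alone, the formula holds without the sum for all $\Phi\in I$.*

*Proof.* Choose a smooth splitting $E=A\oplus L$, and represent $\eta$ by the corresponding $(0,1)$-form. Write the evaluation section of $V^\vee\otimes E$ as $(y,x)$. Then
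$$\bar\partial x=0,\qquad\bar\partial y=-\eta x,\qquad\Phi(x,x)=\Phi(x,y)=\Phi(y,y)=0 .$$
Differentiating $\Phi(x,y)=0$ shows that $\gamma_\Phi=\Phi(y,\nabla x)$.

Let $g$ be the first order variation of $x$ on $C\setminus D$. It satisfies $\bar\partial g=\theta\,\nabla x+\alpha x$, where $\theta$ is a Beltrami differential and $\alpha$ is a $(0,1)$-form, both vanishing near $D$. Parametrize the line joining $p$ and $q$ as $x_p+cw\,x_q$, and smooth the node at $p$ as $zw=t_p$. Then near $p$
$$g=\frac{c\,\dot t_p}{z}\,x_q+\text{holomorphic}.$$
At $q$ the coordinate on the line is $1/w$, so $c$ is replaced by $c^{-1}$.

We have $n(\Phi)|_C=2\Phi(x,g)$, and
$$\eta\,\Phi(x,g)=-\bar\partial\bigl(\Phi(y,g)\bigr)+\theta\,\gamma_\Phi .$$
The $(1,0)$-form $\Phi(y,g)$ has residue $r_p\Phi(y_p,x_q)$ at $p$. The formula now follows from Stokes' theorem. $\square$

In particular, $\theta\mapsto\langle\theta,\gamma_\bullet\rangle$ identifies the normal space of $\Sigma$ with $I^\vee$, and this identification is the same for the two pencils. The germs $Z$ and $Z'$ are smooth of codimension four.

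Let $\mathcal W$ be the rank eight bundle over $\Sigma_D$ with fiber $W_1^\vee\oplus W_2^\vee$. A point $\tau=(\tau_1,\tau_2)$ of it restricts to a functional $\tau|_I$ on $I$. We define the subbundle
$$\mathcal V=\{\tau:\ \tau_i(A_{p_i}\otimes A_{q_i})=0\ \text{ for }i=1,2\},$$
and similarly $\mathcal V'$. By Lemma 3.2, a vector $(\theta,\dot t)$ is tangent to $Z$ exactly when $\langle\theta,\gamma_\bullet\rangle=-\tau|_I$ for some
$$\tau_i=r_{p_i}\,y_{p_i}\otimes x_{q_i}+r_{q_i}\,x_{p_i}\otimes y_{q_i}+\alpha_i\,x_{p_i}\otimes x_{q_i} .$$
The constants $\alpha_i$ are unique, since $e_1$ and $e_2$ are independent. This identifies $\mathcal V$ with the normal cone to $\Sigma_D$ in $Z$, and likewise $\mathcal V'$ with the normal cone in $Z'$.

We have $\det\tau_i=-\dot t_{p_i}\dot t_{q_i}$. So on both cones the leading part of (3.1) is the restriction of one and the same map
$$\sigma:\mathcal W\longrightarrow\Sigma_D\times I^\vee\times\mathbf C^2,\qquad(k,\tau)\longmapsto(k,\,-\tau|_I,\,-\det\tau_1,\,-\det\tau_2).$$

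Next we describe the nets by vector fields. For $Y\in Z$, the fourth exterior power of $I_Y\otimes\mathcal O_Y\to N_Y^\vee(2)$ gives a section
$$\nu\in H^0\bigl(N_Y\otimes\omega_Y^{-1}(1)\bigr).$$
For $a$ in the two-dimensional space $H^0(\omega_Y(-1))$, the normal vector field $a\nu$ annihilates $I_Y$, and so is tangent to $Z$. A local basis of these spaces gives two holomorphic vector fields on the germ $Z$. Where $I_Y$ cuts out a smooth surface $S$, they span the tangent space of $|\mathcal O_S(Y)|$.

These fields are tangent to $Z_0=Z\cap\{t=0\}$ and to $\Sigma_D$. It suffices to check this where $S$ is smooth, a dense subset of each by Proposition 2.1(4). There the two lines are fixed components of the linear system, because every $a$ vanishes on them. The moving part is linearly equivalent to $C$, so it lies on as many quadrics as $C$ does.

The fields therefore induce two vector fields on the normal cone $\mathcal V$, which we call its *net fields*. In the same way we obtain net fields on $\mathcal V'$.

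**Proposition 3.3.** *Let $D$ be admissible, and suppose that $I_D$ and $I'_D$ cut out smooth surfaces. Let $\tau$ be a point of $\mathcal V\cap\mathcal V'$ over $(C,D)$ with the following properties.*

1. *Both $\det\tau_i$ are nonzero, and $\sigma$ is a local isomorphism at $\tau$.*
2. *At $\tau$, the net fields of $\mathcal V$ span the normal space of $\mathcal V'$ in $\mathcal W$, and the net fields of $\mathcal V'$ span the normal space of $\mathcal V$.*

*Then the hypothesis of Proposition 1.2 is satisfied.*

*Proof.* Choose a local product structure $\operatorname{Def}(C,D)=\Sigma_D\times I^\vee$ inducing the above identification of the normal bundle. Parametrize $Z$ by a neighborhood of the zero section of $\mathcal V$, compatibly with the projection to $\Sigma_D$ and with the identification of the normal cone. Let $(k,\theta,s)$ be the image under (3.1) of the point with parameter $(k,\epsilon v)$, and put
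$$\sigma_\epsilon(k,v)=(k,\ \theta/\epsilon,\ s/\epsilon^2).$$
This is holomorphic at $\epsilon=0$, where it equals $\sigma|_{\mathcal V}$. The two vector fields on $Z$ are tangent to $\Sigma_D$, so in the coordinates $(k,v)$ they converge to the net fields. We define $\sigma'_\epsilon$ in the same way.

By (1) and (2), the maps $\sigma_0$ and $\sigma_0'$ are immersions meeting transversally at $\sigma(\tau)$, and the net fields of each span the normal space of the other. All of this remains true at a nearby intersection point for small $\epsilon\ne0$.

At this point both node parameters are nonzero, so it represents a smooth curve. Its two embeddings are close in $\mathcal H$ to the two embeddings of $X_D$, and hence are regular points. The spanning property is the surjectivity required in Proposition 1.2. $\square$

## 4. Transversality

The purpose of this section is to verify the two conditions of Proposition 3.3.

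We keep $C$, $E$, $A$ and $A'$ fixed. The pairs $(D,\tau)$, with $D$ admissible and $\tau\in\mathcal V\cap\mathcal V'$, form a vector bundle of rank four over a connected manifold. Each of the required conditions is the nonvanishing of a holomorphic determinant on this space. So it is enough to verify each of them at some point, and we may use different points for different conditions.

**Lemma 4.1.** *Condition (1) of Proposition 3.3 holds for general $(D,\tau)$.*

*Proof.* We first claim that $e_1$ and $e_1'$ are independent on any given two-dimensional subspace $\langle\Phi,\Psi\rangle\subset I$, when $(p_1,q_1)$ is general.

By Proposition 2.1(6), there is a point $p\in B$ with $\kappa_p\notin\langle\Phi,\Psi\rangle$. At this point we may take $x_p=x_p'$. The sections $u=\Phi(x_p,\cdot)$ and $w=\Psi(x_p,\cdot)$ of $M$ are independent, and both vanish at $p$. So $u\wedge w$ is a nonzero section of $\Lambda$ singular at $p$, and is not the equation of $C$. Hence $u(q)$ and $w(q)$ are independent for general $q\in C$. Since $x_q,x_q'$ is a basis of $E_q^\vee$, the claim holds for $(p,q)$, and therefore in general.

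Now let $D$ be general, and put
$$P_i=(A_{p_i}\otimes A'_{q_i})\oplus(A'_{p_i}\otimes A_{q_i})\subset W_i .$$
The polarization of the determinant identifies $W_i^\vee$ with $W_i$; we write it as $\tau_i\mapsto\tau_i^\sharp$. It carries the fiber of $\mathcal V\cap\mathcal V'$ onto $P_1\oplus P_2$. The determinant is not identically zero on $P_i$.

By Proposition 2.1(5), we may regard $I$ as a subspace of $W_1\oplus W_2$. The map $\sigma$ is a local isomorphism at $\tau$ exactly when $\tau_1^\sharp$ and $\tau_2^\sharp$ span the two-dimensional quotient $(W_1\oplus W_2)/I$. For general $\tau$ this holds provided that $P_1$ and $P_2$ together span the quotient and neither maps to zero.

The intersection $I\cap(P_1\oplus P_2)$ is the common kernel of $e_1,e_1',e_2,e_2'$. Applying the claim twice, we see that it has dimension two. So $P_1$ and $P_2$ span the quotient. The space $I\cap W_1$ depends only on $(p_2,q_2)$, and has dimension two or three by Proposition 2.1(5). By the claim, $I\cap P_1$ has codimension two in it. So $P_1\not\subset I$, and by symmetry $P_2\not\subset I$. $\square$

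**Lemma 4.2.** *Condition (2) of Proposition 3.3 holds for general $(D,\tau)$.*

*Proof.* By symmetry, it suffices to treat the net fields of $\mathcal V$. We take distinct points $p_1,p_2\in B$, general points $q_1,q_2\in C$, and
$$\tau_i=x_{p_i}\otimes x_{q_i}.$$
Then $D$ is admissible, and $\tau\in\mathcal V\cap\mathcal V'$ because $A_{p_i}=A'_{p_i}$.

The tensors $x_{p_i}\otimes x_{q_i}$ span the normal cone to $\Sigma_D$ in $Z_0$, and the net fields are tangent to this subbundle. On it, near $\tau$, the two equations of $\mathcal V'$ are $\beta(p_i)\beta(q_i)=0$ up to units. As $\beta(q_i)\ne0$, we must show that the differentials of $\beta(p_1)$ and $\beta(p_2)$ are independent on the vectors $a\nu$, $a\in H^0(A)$.

We will express these differentials by multilinear maps. For $w\in T_{p_i}\mathbf P^6=H^0(L)^\vee/x_{p_i}$, let $f_i(w)\in I^\vee$ be the functional $\Phi\mapsto\Phi(x_{p_i},w)$. Then $e_i=f_i(x_{q_i})$. Write $\kappa_i=\kappa_{p_i}$, and let $v_i$ span $T_{p_i}C$. The map $f_i$ kills $v_i$, and identifies $N_{C,p_i}$ with the annihilator of $\kappa_i$.

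The construction of $\nu$ attaches a section $\nu_\omega$ of $N_C\otimes A^{-1}$ to every $\omega\in\wedge^2I^\vee\cong\wedge^4I$. After scaling $\kappa_i$, we have
$$f_i\bigl(\nu_{e\wedge e'}(p_i)\bigr)=e'(\kappa_i)\,e-e(\kappa_i)\,e' . \tag{4.1}$$
The deformation $a\nu_\omega$ of $C$ is tangent to $\Sigma$ when $\omega=e_1\wedge e_2$. Such elements span $\wedge^2I^\vee$ as $D$ varies, so this holds for all $\omega$. By Lemma 3.1 the divisor $B$ moves with the curve. We write $b_i(a\nu_\omega)\in T_{p_i}\mathbf P^6$ for the velocity of its point $p_i$. It is congruent to $a\nu_\omega(p_i)$ modulo $T_{p_i}C$. By (4.1), the trilinear map
$$\psi_i(a,w,e)=b_i\bigl(a\nu_{f_i(w)\wedge e}\bigr)-a(p_i)\,e(\kappa_i)\,w$$
takes values in $T_{p_i}C=\mathbf Cv_i$. We will need only one of its values:
$$\psi_i(a,v_i,e)=-a(p_i)\,e(\kappa_i)\,v_i . \tag{4.2}$$

Under the deformation $a\nu$ of $X_D$, the line $\ell_1$ stays fixed. By (4.1), the node $p_1$ moves along it with velocity $a(p_1)e_2(\kappa_1)x_{q_1}$. The derivative of $\beta(p_1)$ measures the difference between this velocity and that of the point of $B$. It is therefore a nonzero constant times $\psi_1(a,x_{q_1},e_2)$, and similarly at $p_2$. Thus we must show that the determinant
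$$\Delta(w_1,w_2)=\psi_1\bigl(\cdot\,,w_1,f_2(w_2)\bigr)\wedge\psi_2\bigl(\cdot\,,w_2,f_1(w_1)\bigr)\ \in\ \wedge^2H^0(A)^\vee$$
is nonzero at $(x_{q_1},x_{q_2})$.

We now choose $p_2$. The space
$$\mathcal P=\{\Phi\in I:\ \Phi(x_{p_1},\cdot)\in\mathbf C\,\kappa_1(v_1,\cdot)\ \text{ on }H^0(L)^\vee\}$$
contains $\kappa_1$ and has dimension at most two. By Proposition 2.1(6), we can choose $p_2\in B$ with $\kappa_2\notin\mathcal P$.

Suppose that $\Delta$ vanishes on $C\times C$, and fix $w_2=x_{q_2}$ with $q_2$ general. As a function of $w_1$, the form $\Delta$ is a quadric which contains $C$ and is singular at $p_1$. So it is a multiple of $\kappa_1$. Let $a_1\in H^0(A)$ be a nonzero section vanishing at $p_1$. By (4.2) and the equality $f_1(v_1)=0$, the polar form of this quadric at $(v_1,w)$ is a nonzero constant times
$$\kappa_1(x_{p_2},w_2)\ \psi_2\bigl(a_1,w_2,f_1(w)\bigr).$$
The first factor is nonzero, since $\kappa_1$ is not singular at $p_2$. Hence the linear form
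$$w\longmapsto\psi_2\bigl(a_1,w_2,f_1(w)\bigr)$$
is a multiple of $\kappa_1(v_1,w)$.

This conclusion is linear in $w_2$, and the vectors $x_{q_2}$ span. So it also holds for $w_2=v_2$. By (4.2), the form is then $-a_1(p_2)\,\kappa_2(x_{p_1},w)$. We have $a_1(p_2)\ne0$, because $p_1$ and $p_2$ lie in distinct fibers of $A$. Therefore $\kappa_2\in\mathcal P$, contrary to our choice. $\square$

*Proof of the Theorem.* Choose $(D,\tau)$ general. By Proposition 2.1(4), both $I_D$ and $I_D'$ cut out smooth surfaces. By Lemmas 4.1 and 4.2, the remaining hypotheses of Proposition 3.3 hold. Hence Proposition 1.2 applies, and the theorem follows. $\square$
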